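\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage{a4}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathcal P}}
\newcommand\e{{\mathbf e}}
\newcommand\va{{\mathbf a}}
\newcommand\vb{{\mathbf b}}
\newcommand\vw{{\mathbf w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{A short proof of the vertex bound for neighborly edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Ziegler showed that a $k$-neighborly edge polytope of a graph on $n$
vertices has at most $\frac12n^{1+1/k}+\bigl(\frac{k-1}{2k}+o(1)\bigr)n$
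vertices, and that for $k\in\{2,3,5\}$ this is sharp for infinitely many~$n$.
We give a short proof by a direct count of walks, without eigenvalues or
pseudorandomness. It also improves the error term from $o(n)$ to $O(n^{1-1/k})$.
\end{abstract}
\maketitle

\section{Introduction}

To a graph $G$ on $\{1,\dots,n\}$ one associates a $0/1$-polytope in $\RR^n$,
its \emph{edge polytope} $\PP(G)$, which has one vertex $\e_i+\e_j$ for each edge
$ij$ of~$G$. These polytopes go back to Ohsugi \& Hibi \cite{OH} and Villarreal
\cite{Vil98}, and their extremal properties were studied by Tran \& Ziegler
\cite{TZ}. The main result of \cite{TZ}, Corollary~17 there, says that $\PP(G)$
has at most $\frac12n^{1+1/k}+\bigl(\frac{k-1}{2k}+o(1)\bigr)n$ vertices if it is
$k$-neighborly, and gives matching examples for $k\in\{2,3,5\}$.

In this note we reprove that result, with a smaller error term (see
Theorem~\ref{thm:main}). The difficulty lies in the coefficient of~$n$. For
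graphs without even cycles of length at most $2k$, Lam \& Verstra\"ete \cite{LV}
had obtained the bound $\frac12n^{1+1/k}+2^{k^2}n$. To reach the sharp
coefficient, Tran \& Ziegler go through four steps:
\begin{compactenum}[(1)]
\item they characterize $k$-neighborliness by forbidden subgraphs;
\item they delete an edge from each odd cycle of length at most $k$, and prove a
Tur\'an-type bound for the remaining graph;
\item they show that nearly extremal graphs for this bound are pseudorandom, by
adapting a spectral argument of Keevash, Sudakov \& Verstra\"ete \cite{KSV};
\item they deduce that only $o(n)$ edges were deleted.
\end{compactenum}

Our proof leaves the short odd cycles in place. A telescoping sum shows that if
$\PP(G)$ is $k$-neighborly, then a path of length at most $k$ in $G$ is
determined by its ends and its length. This one fact controls all non-returning
walks of length~$k$. Those that are paths number at most $n^2$. Each of the
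others runs around a cycle, and that cycle is determined by its length and its
first edge, so these walks are too few to affect the linear term. It remains to
compare with the lower bound on the number of non-returning walks due to Alon,
Hoory \& Linial \cite{AHL}.

Several ingredients come from earlier work. The scheme of the count (bound the
maximum degree, then treat paths and other walks separately) is that of
\cite{LV}. Uniqueness of paths of length $k$ is used in step~(2) of \cite{TZ},
after the short cycles have been removed. The telescoping sum is the familiar
relation attached to an even closed walk; see Villarreal
\cite[Proposition~3.1]{Vil95}. What we add is that neighborliness gives
uniqueness directly, for all lengths up to $k$, and that this suffices for the
sharp linear term. The examples are the polarity graphs already used in
\cite{TZ}.

The note has two further sections and an appendix. Section~\ref{sec:prelim}
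fixes the notation and records the existence of generalized polygons with a
polarity. Apart from textbook facts this is the only result we quote without
proof, and it is needed only for the examples.

In Section~\ref{sec:neighborly} we give one necessary and one sufficient
condition for neighborliness, and derive the two halves of the theorem from
them. The appendix contains the short proof of the Alon--Hoory--Linial
inequality.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The number of edges of $G$ is $e(G)$, and $G[U]$
is the subgraph induced on a vertex set~$U$. A \emph{walk of length} $\ell$ is a
sequence $(v_0,\dots,v_\ell)$ in which consecutive vertices are adjacent. It is
\emph{non-returning} if $v_{i-1}\ne v_{i+1}$ for $0<i<\ell$, and it is a
\emph{path} if all its vertices are distinct. In particular, walks and paths
have a direction. Throughout, $k\ge2$ is a fixed integer, and the constants in
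the $O$-notation depend only on~$k$.

\begin{definition}
Let $G$ be a graph on $\{1,\dots,n\}$, and let $\e_1,\dots,\e_n$ be the standard
basis of~$\RR^n$. The convex hull of the points $\e_{ij}:=\e_i+\e_j$, taken over
the edges $ij$ of $G$, is the \emph{edge polytope} $\PP(G)$. A polytope is
\emph{$k$-neighborly} if any set of at most $k$ vertices is the vertex set of a
face.
\end{definition}

Since the points $\e_{ij}$ are distinct $0/1$-vectors, $\PP(G)$ has exactly
$e(G)$ vertices. We use two standard facts: a face of a face is a face, and a
face that contains the average of some points of a polytope contains each of
these points.

The examples come from finite geometry. The incidence graph of a
\emph{generalized $(k+1)$-gon of order $q$} is a $(q+1)$-regular bipartite graph
of girth $2k+2$ whose two sides, the \emph{points} and the \emph{lines}, have
$1+q+\dots+q^k$ vertices each. A \emph{polarity} is an automorphism $\pi$ of
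this graph that has order two and exchanges the sides. A point $u$ is
\emph{absolute} if it is adjacent to~$\pi(u)$.

\begin{proposition}[{Tits \cite{Tits}; see \cite[Chapter~7]{VM} and \cite{LUW}}]
\label{prop:polygons}
Let $\alpha\ge1$ be an integer. Let $k\in\{2,3\}$ and $q=2^{2\alpha+1}$, or let
$k=5$ and $q=3^{2\alpha+1}$. Then there is a generalized $(k+1)$-gon of order
$q$ with a polarity that has exactly $q^{\lfloor(k+1)/2\rfloor}+1$ absolute
points.
\end{proposition}

For $k=2$ this is just the projective plane over $\mathbb F_q$ with the polarity
given by the standard bilinear form.

\section{Neighborly edge polytopes}\label{sec:neighborly}

The following statement contains \cite[Corollary~17]{TZ}, which has $o(n)$ in
place of $O(n^{1-1/k})$.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge2$.
\begin{compactenum}[\rm(i)]
\item If $G$ has $n$ vertices and $\PP(G)$ is $k$-neighborly, then the number of
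vertices of $\PP(G)$ is at most
\[
\tfrac12n^{1+1/k}+\tfrac{k-1}{2k}n+O(n^{1-1/k}).
\]
\item If $k\in\{2,3,5\}$, then for infinitely many $n$ some graph on $n$ vertices
has a $k$-neighborly edge polytope whose number of vertices is at least
\[
\tfrac12n^{1+1/k}+\tfrac{k-1}{2k}n-n^{1-1/k}.
\]
\end{compactenum}
\end{theorem}

All the geometry needed for part~(i) is in the next lemma.

\begin{lemma}\label{lem:unique}
If $\PP(G)$ is $k$-neighborly, then for all vertices $u,v$ and all $\ell\le k$
there is at most one path of length $\ell$ from $u$ to $v$ in~$G$.
\end{lemma}

\begin{proof}
Suppose that $(u_0,\dots,u_\ell)$ and $(v_0,\dots,v_\ell)$ are different paths
with $u_0=v_0$ and $u_\ell=v_\ell$. After removing a common initial segment we
may assume $u_1\ne v_1$. For $1\le i\le\ell$ put
\[
(\va_i,\vb_i)=
\begin{cases}
(\e_{u_{i-1}u_i},\,\e_{v_{i-1}v_i}) & \text{if $i$ is odd,}\\
(\e_{v_{i-1}v_i},\,\e_{u_{i-1}u_i}) & \text{if $i$ is even.}
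\end{cases}
\]
With $\vw_i=\e_{u_i}-\e_{v_i}$ we have
$\va_i-\vb_i=(-1)^{i-1}(\vw_{i-1}+\vw_i)$. The sum of these differences
telescopes, and $\vw_0=\vw_\ell=0$, so
\[
\va_1+\dots+\va_\ell=\vb_1+\dots+\vb_\ell.
\]
By neighborliness, $\{\va_1,\dots,\va_\ell\}$ is the vertex set of a face. This
face contains the average of the $\vb_i$, and hence the vertex~$\vb_1$. Thus
$\vb_1=\va_i$ for some~$i$. But $\vb_1\ne\va_1$ because $v_1\ne u_1$, and
$\vb_1\ne\va_i$ for $i\ge2$ because neither path returns to $u_0=v_0$.
\end{proof}

For part~(ii) we need a sufficient condition. It is a special case of
\cite[Theorem~13]{TZ}. As there, the idea is to place any $k$ vertices in a face
that is a simplex (cf.\ also \cite[Lemmas~1.4 and~1.5]{OH}).

\begin{lemma}\label{lem:sufficient}
If all even cycles of $G$ are longer than $2k$ and all odd cycles are longer
than $k$, then $\PP(G)$ is $k$-neighborly.
\end{lemma}

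\begin{proof}
Take at most $k$ edges, and let $U$ be the set of their endpoints. The valid
inequality $\sum_{i\notin U}x_i\ge0$ defines the face $\PP(G[U])$ of $\PP(G)$.
It suffices to show that this face is a simplex.

As $|U|\le2k$, every cycle in $G[U]$ is odd. Two different cycles $C,C'$ in
$G[U]$ would have at least $k+1$ vertices each, and so would share two vertices.
Then $C'$ would contain a path that joins two vertices of $C$ and has no other
vertex and no edge in~$C$. Together with one of the two arcs of the odd cycle
$C$, this path would form an even cycle. So $G[U]$ has at most one cycle.

Suppose that the vertices of $\PP(G[U])$ satisfy a nontrivial linear relation.
The edges with nonzero coefficient form a graph of minimum degree at least~$2$.
Having at most one cycle, this graph has no more edges than vertices. Hence it
is $2$-regular, and so it is a single odd cycle. But the coefficients must
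alternate in sign along this cycle, which is impossible.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=n^{1/k}$ and $c=\frac{k-1}{k}$. Both parts are statements about the
average degree $2e(G)/n$.

\smallskip\noindent
(i) \emph{Upper bound.}
Choose a subgraph $H$ of $G$ whose average degree $d$ is as large as possible.
Since $2e(G)/n\le d$, it is enough to show that $d\le r+c+O(1/r)$. We may assume
$d\ge r\ge4k$. Let $H$ have $m$ vertices and maximum degree~$\Delta$.

Every degree in $H$ is at least $d/2$, since deleting a vertex of smaller degree
would raise the average. Hence each path of length less than $k$ in $H$ can be
extended by one step in at least $d/2-k\ge r/4$ ways. A vertex of degree
$\Delta$ is therefore the start of at least $\Delta(r/4)^{k-1}$ paths of
length~$k$. By Lemma~\ref{lem:unique} these end at different vertices, so
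$\Delta(r/4)^{k-1}\le n=r^k$, that is,
\begin{equation}\label{eq:degree}
\Delta\le4^{k-1}r.
\end{equation}

Now we count the non-returning walks $(v_0,\dots,v_k)$ in~$H$. By
Lemma~\ref{lem:unique}, at most $m^2$ of them are paths. For any other such
walk, choose $i<j$ with $v_i=v_j$ and $j-i$ minimal. Then $j-i\ge3$, and
$(v_{i+1},\dots,v_j)$ is a path. There are at most $k^2$ choices for $(i,j)$ and
at most $m\Delta$ choices for $(v_i,v_{i+1})$. These determine the path
$(v_{i+1},\dots,v_j)$, again by Lemma~\ref{lem:unique}. At most $k-3$ steps of
the walk remain, with at most $\Delta$ choices for each. So at most
$k^2m\Delta^{k-2}$ of the walks are not paths.

On the other hand, $H$ has at least $md(d-1)^{k-1}$ non-returning walks of
length $k$, by Proposition~\ref{prop:AHL} in the appendix. Dividing by $m$ and
using \eqref{eq:degree}, we get
\[
d(d-1)^{k-1}\le m+k^2\Delta^{k-2}\le r^k+O(r^{k-2}).
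\]
As polynomials in $d$, both $d(d-1)^{k-1}$ and $(d-c)^k$ begin with
$d^k-(k-1)d^{k-1}$. Since $d\le\Delta=O(r)$, it follows that
$(d-c)^k\le r^k\bigl(1+O(r^{-2})\bigr)$. Taking $k$th roots gives
$d\le r+c+O(1/r)$.

\smallskip\noindent
(ii) \emph{Lower bound.}
Let $\Gamma$ and $\pi$ be an incidence graph and a polarity as in
Proposition~\ref{prop:polygons}. Let $G$ be the \emph{polarity graph} (Erd\H{o}s
\& R\'enyi \cite{ER} and Brown \cite{Brown} for $k=2$; Lazebnik, Ustimenko \&
Woldar \cite{LUW} in general). Its vertices are the $n=1+q+\dots+q^k$ points,
and distinct points $u,v$ are joined if $u$ is adjacent to $\pi(v)$ in~$\Gamma$.
This relation is symmetric because $\pi$ is an automorphism of order two.

A cycle $u_1,\dots,u_\ell$ in $G$ gives the walk
$u_1,\pi(u_2),u_3,\pi(u_4),\dots$ in~$\Gamma$. This closes up to a cycle of
length $\ell$ if $\ell$ is even and, after two rounds, to a cycle of length
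$2\ell$ if $\ell$ is odd. As $\Gamma$ has girth $2k+2$,
Lemma~\ref{lem:sufficient} shows that $\PP(G)$ is $k$-neighborly.

The absolute points have degree $q$ in $G$, and there are at most $q^{k-1}+1$ of
them. All other points have degree $q+1$. Since $n>q^k$, we obtain
\[
2e(G)/n\ge q+1-q^{-1}-O(q^{-2}).
\]
Moreover,
\[
q<r<q(1-q^{-1})^{-1/k}=q+\tfrac1k+\tfrac{k+1}{2k^2}\,q^{-1}+O(q^{-2}),
\]
and $\frac{k+1}{2k^2}\le\frac38$. Thus for all large $q$,
\[
2e(G)/n\ge r+c-\tfrac{11}{8}q^{-1}-O(q^{-2})\ge r+c-2/r.
\]
Multiplying by $n/2$ gives the claim.
\end{proof}

\begin{remark*}
The proof of (i) uses the polytope only through Lemma~\ref{lem:unique}. So the
same bound holds for the number of edges of every graph in which paths of length
at most $k$ are determined by their ends and their length.
\end{remark*}

\section*{Appendix: Non-returning walks}

For completeness we prove the inequality used in part~(i). The argument is that
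of \cite{AHL}; Babu \& Radhakrishnan \cite{BR} present it in terms of entropy.

\begin{proposition}[Alon, Hoory \& Linial \cite{AHL}]\label{prop:AHL}
A graph with $m$ vertices, average degree $d$ and no vertex of degree less than
$2$ has at least $md(d-1)^{k-1}$ non-returning walks of length~$k$.
\end{proposition}

\begin{proof}
Generate a random non-returning walk $W=(v_0,\dots,v_k)$ as follows. Choose
$(v_0,v_1)$ uniformly among the $md$ directed edges, and then choose each
$v_{i+1}$ uniformly among the neighbors of $v_i$ other than~$v_{i-1}$. A
directed edge $(v,w)$ has $\deg v-1$ possible predecessors, each of which leads
to it with probability $1/(\deg v-1)$. By induction, every $(v_i,v_{i+1})$ is
therefore uniformly distributed, and so $v_i=v$ with probability $\deg v/(md)$.

The probability $p(W)$ of obtaining the walk $W$ is given by
\[
1/p(W)=md\prod_{i=1}^{k-1}(\deg v_i-1),
\]
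and the number of non-returning walks of length $k$ is $N=\EE[1/p(W)]$. We apply
Jensen's inequality twice:
\begin{align*}
\log N\ge\EE\bigl[\log(1/p(W))\bigr]
&=\log(md)+\frac{k-1}{md}\sum_v(\deg v)\log(\deg v-1)\\
&\ge\log(md)+(k-1)\log(d-1).
\end{align*}
The last step uses the convexity of $t\log(t-1)$ for $t\ge2$, where its second
derivative $(t-2)/(t-1)^2$ is nonnegative.
\end{proof}

\end{document}
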